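\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}
\evensidemargin\oddsidemargin

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\latt}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
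\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Grit}{Grit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A presentation of Jacobi forms]{Theta blocks, Riemann's relation and a presentation of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a finite presentation of the space of Jacobi cusp forms of any weight $k\ge 4$ and any odd index. The generators are derivatives of products of eight Jacobi theta functions. Apart from the obvious symmetries, the only relation is Riemann's three-term relation. In particular, every linear relation among the paramodular Borcherds products attached to primitive theta blocks of weight $4$, $q$-order one and odd index is a sum of three-term relations. We deduce this from a description, for every index, of all linear relations among the Jacobi theta series of even unimodular lattices of any rank. The proof is based on Arthur's classification of automorphic representations.
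\end{abstract}

\maketitle

\section{Introduction}

Let $J_{k,N}$ be the space of holomorphic Jacobi forms of weight $k$ and index $N$, and $J^{\cusp}_{k,N}$ its subspace of cusp forms (see \cite{EZ85}). The simplest elements of these spaces are theta blocks. A theta block is a product of a power of $\eta$ and of functions $\vartheta_a(\tau,z)=\vartheta(\tau,az)$, where
$$
\vartheta(\tau,z)=\sum_{x\in\ZZ+\frac12}(-1)^{x-\frac12}q^{x^2/2}\zeta^{x},\qquad q=e^{2\pi i\tau},\quad \zeta=e^{2\pi iz}
$$
(see \cite{GSZ19}). Gritsenko, Poor and Yuen \cite{GPY15} conjectured that the additive lift $\Grit(\Theta)$ of a holomorphic theta block $\Theta$ of $q$-order one is a Borcherds product, and proved this in weights $k\ge4$. Families of weights $2$ and $3$ were treated in \cite{GW18, Wan19, DW20}, and the general case was settled by Wang and Williams \cite{WW21}.

Since the additive lift is linear, these infinite products satisfy linear relations. Wang \cite{Wan19} found families of relations with three terms and traced them to Riemann's relation (see \cite[p.~20]{Mum83}; a special case is used in \cite{BPY16}). To state it, put
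$$
A=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad B=A\cdot\diag(1,1,1,-1),
$$
and $t(\mathfrak z)=\prod_{i=1}^4\vartheta(\tau,z_i)$ for $\mathfrak z\in\CC^4$. Riemann's relation says that
$$
t(\mathfrak z)+t(B\mathfrak z)=t(A\mathfrak z).
$$

It is natural to ask for all linear relations. There are very many of them. For odd $N$ the number of blocks $\vartheta_{a_1}\cdots\vartheta_{a_8}$ of weight $4$ and index $N$ grows like $N^3$, while $\dim J_{4,N}$ grows like $N$. In this paper we show that Riemann's relation accounts for the whole difference, and that it leads to a presentation of Jacobi cusp forms in every weight $k\geq 4$.

We write $Q(x)=(x,x)/2$. For a nonzero vector $a$ in a Euclidean space, let $\cH_\nu(a)$ be the space of complex harmonic polynomials of degree $\nu$ on $a^\perp$. We extend them to the whole space by orthogonal projection, and we put $gP=P\circ g^{-1}$ for an isometry $g$. For $a\in\ZZ^8$ with $Q(a)=N$ and $P\in\cH_{k-4}(a)$ define
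$$
\Theta_{a,P}(\tau,z)=P\Bigl(\frac1{2\pi i}\frac{\partial}{\partial\mathfrak z}\Bigr)\prod_{i=1}^8\vartheta(\tau,z_i)\Big|_{\mathfrak z=az}\in J_{k,N}.
$$
If $P$ is the product of the coordinates $x_i$ with $a_i=0$, then $\Theta_{a,P}=\eta^{3(k-4)}\prod_{a_i\ne0}\vartheta_{a_i}$. These are the theta blocks of $q$-order one and weight at least $4$.

Let $A$ and $B$ act on the first four coordinates of $\RR^8$. Let $\cT_{k,N}$ be the complex vector space generated by symbols $\latt{a,P}$, where $a\in\ZZ^8$ is primitive, $Q(a)=N$ and $P\in\cH_{k-4}(a)$. The symbols are linear in $P$ and are subject to the relations
\begin{align}
\latt{ga,gP}&=\varepsilon(g)\latt{a,P} &&\text{for signed permutations $g$},\label{eq:T1}\\
\latt{a,P}+\latt{Ba,BP}&=\latt{Aa,AP} &&\text{if $a_1+a_2+a_3+a_4$ is even}.\label{eq:T2}
\end{align}
Here $\varepsilon(g)$ is the product of the nonzero entries of $g$.

\begin{theorem}\label{th:blocks}
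Let $k\ge4$ and let $N$ be odd. Then $\latt{a,P}\mapsto\Theta_{a,P}$ defines an isomorphism
$$
\cT_{k,N}\cong J^{\cusp}_{k,N}.
$$
\end{theorem}

This is an analogue for Jacobi forms of Manin's presentation of modular symbols \cite{Man72}. It follows from a theorem which holds for every index.

Let $\Lambda$ be an even unimodular positive definite lattice of rank $n$. Let $a\in\Lambda$ be primitive with $Q(a)=N$, and let $P\in\cH_\nu(a)$. The Jacobi theta series
$$
\theta_{\Lambda,a,P}(\tau,z)=\sum_{x\in\Lambda}P(x)q^{Q(x)}\zeta^{(x,a)}
$$
belongs to $J_{k,N}$ with $k=n/2+\nu$, and it is a cusp form if $\nu>0$ (see \cite[\S7]{EZ85}).

Fix a prime $p\nmid N$. We say that an even positive definite lattice $M$ is \emph{of type $p$} if its discriminant form is $\FF_p^4$ with the quadratic form $(x_1x_2+x_3x_4)/p$. This space has two rulings, each made of $p+1$ isotropic planes. They give the even unimodular overlattices $\Lambda_0,\dots,\Lambda_p$ and $\Lambda_0',\dots,\Lambda_p'$ of $M$. Every nonzero isotropic vector lies in exactly one plane of each ruling, so $\sum_i\mathbf 1_{\Lambda_i}=\sum_i\mathbf 1_{\Lambda'_i}$.

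Let $\cS^{n,p}_{k,N}$ be the complex vector space generated by the isometry classes $[\Lambda,a,P]$ of triples as above. The symbols are linear in $P$ and are subject to the \emph{ruling relations}
\begin{equation}\label{eq:ruling}
\sum_{i=0}^p[\Lambda_i,a,P]=\sum_{i=0}^p[\Lambda_i',a,P]\qquad(M\text{ of type }p,\ a\in M).
\end{equation}

\begin{theorem}\label{th:lattice}
Let $n$ be a positive multiple of $8$, let $k\ge n/2$ and $N\ge1$, and let $p$ be any prime not dividing $N$. Then the map $[\Lambda,a,P]\mapsto\theta_{\Lambda,a,P}$ is injective on $\cS^{n,p}_{k,N}$. Its image is $J^{\cusp}_{k,N}$ if $k>n/2$. It is $\CC E_{k,N}\oplus J^{\cusp}_{k,N}$ if $k=n/2$, where $E_{k,N}$ is the Jacobi--Eisenstein series of \cite[\S2]{EZ85}.
\end{theorem}

The statement about the image is an instance of the basis problem, and its proof follows the known unfolding method (compare \cite{Wal79, Mul24}). The new content of both theorems is that the given relations are complete. There are two difficulties in proving this.

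(I) The relations involve a single prime, whereas the vanishing of a theta series is a global condition. A function on lattices which is orthogonal to all ruling relations is an automorphic form on a definite orthogonal group. We show that it is killed by an explicit Hecke operator at $p$. By Arthur's classification, this can only happen if its parameter contains a very long block. Such a block produces a pole of the standard $L$-function, and the pole forces the theta series to be nonzero.

(II) A product of eight thetas is a difference of two $E_8$ theta series. It is therefore attached to an edge of the graph of $2$-neighbors, and not to a vertex. To pass from vertices to edges we have to control the cycles of this graph. We do so by Garland's method \cite{Gar73}.

The idea of detecting theta lifts through the standard $L$-function is due to Rallis and B\"ocherer (see \cite{Boc89, GJS09}). Arthur's classification was applied to neighbors of unimodular lattices by Chenevier and Lannes \cite{CL19}. Characterizations of Saito--Kurokawa lifts by a single prime are surveyed in \cite{FPRS13}. Relations among theta constants were studied by Freitag \cite{Fre91} by means of singular modular forms. We know of no earlier presentation of $J^{\cusp}_{k,N}$ by theta functions.

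Our results do not cover the weights $2$ and $3$, in which Wang's relations were found. They also depend on Arthur's classification \cite{Art13, Tai19}, and hence on the stabilization of the twisted trace formula on which it rests.

Section 2 fixes the notation and states the results that we quote. Theorem \ref{th:lattice} is proved in Section 3. In Section 4 we deduce Theorem \ref{th:blocks} and apply it to Borcherds products.

\section{Theta series and automorphic forms on definite orthogonal groups}

We fix $n$, $N$, $p$ and $k=n/2+\nu$ as in Theorem \ref{th:lattice}, and put $r=n/2-1$. Thus $r=3$ or $r\ge7$. Fix $a\in\QQ^n$ with $Q(a)=N$. Let $W=a^\perp$, of dimension $2r+1$, and put $G=\Orth(W)$ and $\cH=\cH_\nu(a)$. Let $X$ be the set of even unimodular lattices in $\QQ^n$ which contain $a$ as a primitive vector. By Witt's theorem, every triple of the introduction is isometric to one with this vector $a$ and with $\Lambda\in X$.

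Fix $\Lambda^0\in X$ and put $L=\Lambda^0\cap W$. Orthogonal projection identifies $\Lambda^0/\ZZ a$ with $L^\vee$, and $x\mapsto(x,a)$ then identifies $L^\vee/L$ with $\ZZ/2N\ZZ$. For a prime $\ell$, let $K_\ell\subset G(\QQ_\ell)$ be the stabilizer of $\Lambda^0_\ell=\Lambda^0\otimes\ZZ_\ell$, and put $K=\prod_\ell K_\ell$.

We have $\Lambda^0_\ell\cong U^{n/2}$, where $U$ is the hyperbolic plane. By Kneser's version of Witt's theorem \cite{Kne72}, every isometry between primitive sublattices of $\Lambda^0_\ell$ extends to $\Lambda^0_\ell$. Moreover, every even lattice of rank $j$ embeds primitively in $U^j$. This has the following consequences.
\begin{itemize}
\item[(a)] $X=G(\Ad_f)/K$ and $L_\ell\cong U^r\oplus\latt{-2N}$. In particular, $\SO(W)$ is split at every prime, and $K_\ell\cap\SO(W)$ is hyperspecial for $\ell\nmid N$.
\item[(b)] Two primitive vectors of $L_\ell^\vee$ with the same norm and the same class modulo $L_\ell$ are equivalent under $K_\ell$. Indeed, they lift to vectors of $\Lambda_\ell^0$ with the same norm and the same inner product with $a$.
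\item[(c)] For every $x\in W\otimes\QQ_\ell$, the lattice $L_\ell\cap x^\perp$ contains a copy of $U$. Hence, for every $c\in\ZZ_\ell^\times$, the stabilizer of $x$ in $K_\ell$ contains a reflection in a vector $y$ with $Q(y)=c$.
\end{itemize}
We denote the spinor norm by $\sn$.

\begin{lemma}\label{lem:SA}
A continuous function on $G(\QQ)\backslash G(\Ad)$ which is right invariant under $K$ and under the image of $\Spin(W)(\QQ_p)$ is constant.
\end{lemma}

\begin{proof}
The space $W$ represents every positive rational number. Together with (c), this shows that $G(\QQ)K$ and $G(\Ad)$ have the same image under $(\sn,\det)$. Hence $G(\Ad)=G(\QQ)\Spin(W)(\Ad)K$. By strong approximation, $\Spin(W)(\QQ)\Spin(W)(\QQ_p)$ is dense in $\Spin(W)(\Ad)$.
\end{proof}

Let $\cA$ be the finite-dimensional space of functions $f:X\to\cH$ such that $f(g\Lambda)=gf(\Lambda)$ for all $g\in G(\QQ)$. We choose a $G(\RR)$-invariant Hermitian product on $\cH$ and define
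$$
(f,f')=\sum_{\Lambda\in G(\QQ)\backslash X}\frac{(f(\Lambda),f'(\Lambda))}{|\Aut(\Lambda,a)|},\qquad
\theta(f)=\sum_{\Lambda\in G(\QQ)\backslash X}\frac{\theta_{\Lambda,a,f(\Lambda)}}{|\Aut(\Lambda,a)|}.
$$
We identify $[\Lambda,a,P]$ with the function $\Lambda'\mapsto\sum_{g\Lambda=\Lambda'}gP$. Then $\cA$ is the space of symbols before the ruling relations are imposed. We have $\theta([\Lambda,a,P])=\theta_{\Lambda,a,P}$ and $(f,[\Lambda,a,P])=(f(\Lambda),P)$. So the orthogonal complement of the relations \eqref{eq:ruling} is
$$
\cA_0=\Bigl\{f\in\cA:\ \sum_if(\Lambda_i)=\sum_if(\Lambda_i')\text{ for all $M\ni a$ of type $p$}\Bigr\},
$$
and $\cA_0\cong\cS^{n,p}_{k,N}$.

A function $f\in\cA$ and a linear form $v$ on $\cH$ define an automorphic form
$$
\varphi_{f,v}(g)=v\bigl(g_\infty^{-1}f(g_f\Lambda^0)\bigr),\qquad g\in G(\QQ)\backslash G(\Ad)/K.
$$
Let $\omega$ be the Weil representation of $\Mp_2(\Ad)$ on the Schwartz space of $W\otimes\Ad$. The theta lifts of an automorphic form $\varphi$ are the functions
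$$
I(\varphi,\Phi)(h)=\int_{G(\QQ)\backslash G(\Ad)}\varphi(g)\sum_{x\in W}(\omega(h)\Phi)(g^{-1}x)\,dg,\qquad h\in\Mp_2(\Ad).
$$

Since $G=\SO(W)\times\{\pm1\}$, an irreducible automorphic representation $\sigma$ of $G(\Ad)$ remains irreducible on $\SO(W)(\Ad)$. At an unramified prime it has a Satake parameter in $\operatorname{Sp}_{2r}(\CC)$. We quote two theorems.

\begin{theorem}[Arthur \cite{Art13}, Ta\"ibi \cite{Tai19}]\label{th:Arthur}
Let $\sigma$ be an irreducible automorphic representation of $\SO(W)(\Ad)$. There are self-dual cuspidal automorphic representations $\pi_i$ of $\GL_{n_i}(\Ad)$ and integers $d_i\ge1$ with the following properties.
\begin{enumerate}
\item $\sum_i n_id_i=2r$, and $n_i$ is even whenever $d_i$ is odd.
\item If $\sigma$ is unramified at $\ell$, then so are the $\pi_i$. The Satake eigenvalues of $\sigma_\ell$ are the numbers $\alpha\,\ell^{(d_i-1)/2-j}$, where $\alpha$ is a Satake eigenvalue of $\pi_{i,\ell}$ and $0\le j<d_i$.
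\item The infinitesimal character of $\sigma_\infty$ consists of the numbers $w+(d_i-1)/2-j$, where $w$ runs through that of $\pi_{i,\infty}$ and $0\le j<d_i$.
\end{enumerate}
\end{theorem}

We call the pairs $(\pi_i,d_i)$ the blocks of $\sigma$. By Jacquet and Shalika \cite{JS81}, the eigenvalues in (2) satisfy
\begin{equation}\label{eq:JS}
\ell^{-1/2}<|\alpha|<\ell^{1/2}.
\end{equation}
An automorphic sign character of $G(\Ad)$ is the product of the local determinants over a set of places of even cardinality.

\begin{theorem}[Ginzburg--Jiang--Soudry {\cite[Theorem 1.1]{GJS09}}; see also \cite{Yam14}]\label{th:GJS}
Let $\sigma$ be an irreducible automorphic representation of $G(\Ad)$ and $\chi$ an idele class character with $\chi^2=1$. Suppose that the partial standard $L$-function $L^S(s,\sigma\otimes\chi)$ has a pole at $s=\frac12\dim W-1$. Then there is an automorphic sign character $\epsilon$ such that $\sigma\otimes(\chi\circ\sn)\otimes\epsilon$ has a nonzero theta lift to $\Mp_2(\Ad)$.
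\end{theorem}

\section{Proof of Theorem \ref{th:lattice}}

We first describe the ruling relations through a given lattice $\Lambda\in X$. The equations $Q(x)=(x,a)=0$ define a smooth quadric of dimension $2r-1$ in the projective space of $\Lambda/p\Lambda$. Its points correspond to the $p$-neighbors of $\Lambda$ that contain $a$. Its lines $I$ correspond to the lattices $M\subset\Lambda$ of type $p$ that contain $a$, through $M=\{x\in\Lambda:(x,I)=0\}$.

One ruling of $M$ consists of the $p+1$ neighbors given by the points of $I$. The other consists of $\Lambda$ and of $p$ lattices $\Lambda''$ with $\Lambda\cap\Lambda''=M$. Each point of the quadric lies on
$$
b_1=\frac{p^{2r-2}-1}{p-1}
$$
lines. Let $b_2$ be the total number of lines.

Let $T_1f(\Lambda)$ be the sum of $f$ over the neighbors, and $T_2f(\Lambda)$ its sum over all the lattices $\Lambda''$. These are the Hecke operators of the cocharacters $(1,0,\dots,0)$ and $(1,1,0,\dots,0)$. Summing the defining relation of $\cA_0$ over all lines $I$, we obtain
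\begin{equation}\label{eq:Delta}
\Delta f=0\quad\text{for }f\in\cA_0,\qquad\text{where }\Delta=b_2+T_2-b_1T_1.
\end{equation}

\begin{theorem}\label{th:inj}
The map $\theta$ is injective on $\cA_0$.
\end{theorem}

\begin{proof}
Let $f\in\cA_0$ be nonzero, and suppose that $\theta(f)=0$. Choose $v$ with $\varphi=\varphi_{f,v}\ne0$. By Lemma \ref{lem:Schwartz} below, $I(\varphi,\Phi)=0$ for all $\Phi$. Translating $\varphi$ has the same effect as translating $\Phi$. Hence all theta lifts vanish on the representation generated by $\varphi$.

This representation is a direct sum of irreducible ones. Choose a summand $\sigma$ in which $\varphi$ has a nonzero component. Then
\begin{equation}\label{eq:sigma}
\sigma_\infty\cong\cH,\qquad \sigma^K\ne0,\qquad \Delta=0\ \text{ on }\sigma^K,
\end{equation}
where the last condition comes from \eqref{eq:Delta}. By Lemma \ref{lem:lift} below, $\sigma$ has a nonzero theta lift. This is a contradiction.
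\end{proof}

\begin{lemma}\label{lem:Satake}
Put $s_j=\sum_{i=1}^{r-1}\bigl(p^{j(i-1/2)}+p^{-j(i-1/2)}\bigr)$ for $j=1,2$. On an unramified representation with Satake parameter $t$, the operator $\Delta$ acts by the scalar
\begin{equation}\label{eq:Satake}
\tfrac12\,p^{2r-2}\Bigl((\tr t-s_1)^2-(\tr t^2-s_2)-2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The cocharacter $(1,0,\dots,0)$ is minuscule, and the only dominant cocharacter below $(1,1,0,\dots,0)$ is $0$. So the Satake isomorphism (see \cite{Gro98}) gives
$$
T_1=p^{r-1/2}\tr t,\qquad T_2=\tfrac12\,p^{2r-2}\bigl((\tr t)^2-\tr t^2\bigr)+\text{const}.
$$
Since $b_1=p^{r-3/2}s_1$, the eigenvalue of $\Delta$ differs from \eqref{eq:Satake} by a constant independent of $t$.

We evaluate both on the trivial representation. There $\Delta=0$, because the two rulings have the same size. The eigenvalues of $t$ are $p^{\pm(i-1/2)}$ with $1\le i\le r$. So $\tr t-s_1=y+y^{-1}$ and $\tr t^2-s_2=y^2+y^{-2}$ with $y=p^{r-1/2}$, and \eqref{eq:Satake} vanishes too.
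\end{proof}

\begin{lemma}\label{lem:block}
If $\sigma$ satisfies \eqref{eq:sigma}, then it has a block $(\chi,d)$, where $\chi$ is a character with $\chi^2=1$ and $d$ equals $2r-2$ or $2r$.
\end{lemma}

\begin{proof}
A block with $d_i>r$ has $n_i=1$, and so $d_i$ is even. It is therefore enough to exclude the case that $d_i<2r-2$ for all $i$. Assume that we are in this case, and let $t$ be the Satake parameter of $\sigma$ at $p$.

Let $r=3$, so that $d_i\le3$ for all $i$. We claim that the eigenvalues $t_j^{\pm1}$ of $t$ satisfy $p^{-1}\le|t_j|\le p$. For blocks with $d_i\le2$ this follows from \eqref{eq:JS}. If $d_i=3$, then $n_i=2$. The infinitesimal character of $\cH$ is $\pm(\nu+\frac52),\pm\frac32,\pm\frac12$, so that of $\pi_i$ is $\pm\frac32$. Thus $\pi_i$ comes from a holomorphic newform of weight $4$, and the claim follows from Deligne's bound \cite{Del74}.

Put
$$
x_j=t_j+t_j^{-1},\qquad F(Z)=\prod_{j=1}^3(Z-x_j),\qquad u=p^{3/2}+p^{-3/2},\qquad w=p^{1/2}+p^{-1/2}.
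$$
Then $s_1=u+w$ and $s_2=u^2+w^2-4$, and \eqref{eq:Satake} equals
$$
p^4\Bigl(\sum_{i<j}x_ix_j-(u+w)\sum_jx_j+u^2+uw+w^2\Bigr)=p^4\,\frac{F(u)-F(w)}{u-w}.
$$
Since $w>2$, we have
$$
\operatorname{Re}x_j\le p+p^{-1}<\frac w2\,(p+p^{-1})=\frac{u+w}2 .
$$
Hence $|u-x_j|>|w-x_j|$ for each $j$. It follows that $|F(u)|>|F(w)|$, which contradicts $\Delta=0$.

Now let $r\ge7$. The number $\tr t$ is real because $T_1$ is self-adjoint. So $\Delta=0$ implies that $\tr t^2$ is real and that $\tr t^2\ge s_2-2$. At most one block has $d_i>r$. Such a block has $d_i\le2r-4$, so it contributes at most $s_2-p^{2r-3}$ to $\tr t^2$. By \eqref{eq:JS}, every other eigenvalue of $t^2$ has absolute value less than $p^r$. Therefore
$$
\tr t^2\le s_2-p^r\,(p^{r-3}-2r)<s_2-2,
$$
which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:lift}
If $\sigma$ satisfies \eqref{eq:sigma}, then it has a nonzero theta lift to $\Mp_2(\Ad)$.
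\end{lemma}

\begin{proof}
Let $(\chi,d)$ be the block given by Lemma \ref{lem:block}. If $d=2r$, then $\sigma_p$ has the Satake parameter of a character, so it is trivial on the image of $\Spin(W)(\QQ_p)$. By Lemma \ref{lem:SA}, $\sigma$ is the space of constants. Its theta lift is nonzero, as one sees by taking $\Phi\ge0$ with $\Phi(0)>0$ and $h=1$.

Let $d=2r-2$. The remaining blocks have total dimension $2$, and
$$
L^S(s,\sigma\otimes\chi)=L'(s)\prod_{j=0}^{2r-3}\zeta^S\bigl(s-r+\tfrac32+j\bigr).
$$
By \eqref{eq:JS}, the Euler product $L'(s)$ converges absolutely for $\operatorname{Re}s>\frac32$. So $L^S(s,\sigma\otimes\chi)$ has a pole at $s=r-\frac12=\frac12\dim W-1$. By Theorem \ref{th:GJS}, there is a character $\xi=(\chi\circ\sn)\,\epsilon$ such that $I(\xi\varphi,\Phi)\ne0$ for some $\varphi\in\sigma$ and some $\Phi$. It remains to show that $\xi=1$.

The space $\sigma^K$ generates $\sigma$, so we may assume that $\varphi\in\sigma^K$. After averaging over $K$, we may also assume that $\Phi(g^{-1}x)=\xi(g)\Phi(x)$ for all $g\in K$. Choose $x$ with $\Phi(x)\ne0$. Then $\xi_\ell$ is trivial on the stabilizer of $x_\ell$ in $K_\ell$, for every prime $\ell$.

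We now use (c). Products of two of the reflections in (c) have determinant $1$ and arbitrary unit spinor norm. Thus $\chi$ is unramified at every prime, and so $\chi=1$. A single reflection then shows that $\epsilon_\ell=1$ for every prime $\ell$. As $\epsilon$ involves an even number of places, we conclude that $\epsilon=1$.
\end{proof}

The next lemma says that the classical theta series detects all adelic theta lifts.

\begin{lemma}\label{lem:Schwartz}
Let $f\in\cA$ satisfy $\theta(f)=0$. Then $I(\varphi_{f,v},\Phi)=0$ for all $v$ and $\Phi$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of all $\Phi$ with $I(\varphi_{f,v},\Phi)=0$. It is closed and stable under $\Mp_2(\Ad)$. For $P\in\cH$ and $\gamma\in L^\vee/L$, put
$$
\Phi_{P,\gamma}=P(x)e^{-2\pi Q(x)}\otimes\mathbf 1_{\gamma+L\otimes\widehat\ZZ}.
$$
By Schur's lemma, $\int_{G(\RR)}v(g^{-1}P')\,gP\,dg=v(P)P'/\dim\cH$ for $P'\in\cH$. Hence the restriction of $I(\varphi_{f,v},\Phi_{P,\gamma})$ to $\Mp_2(\RR)$ is the function attached to a constant multiple of the $\gamma$-component in the theta decomposition of $\theta(f)$. So it vanishes. The span of the $\Phi_{P,\gamma}$ is stable under $\Mp_2(\widehat\ZZ)$, and $\SL_2(\Ad)=\SL_2(\QQ)\SL_2(\RR)\SL_2(\widehat\ZZ)$. Thus $\Phi_{P,\gamma}\in\mathcal N$.

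The integral $I(\varphi_{f,v},\Phi)$ only depends on the component of $\Phi$ which is $K$-invariant and $\cH$-isotypic under $G(\RR)$. It suffices to show, place by place, that the $\Phi_{P,\gamma}$ generate all such functions under $\Mp_2$. At the real place, the translates $P(x)e^{2\pi i\tau Q(x)}$ span a dense subspace of the isotypic component.

Let $\Phi_\ell$ be a $K_\ell$-invariant Schwartz function. After subtracting a multiple of some $\mathbf 1_{\ell^jL_\ell^\vee}$, we may assume that it vanishes near $0$. It is then a finite sum of invariant functions supported on sets of the form
$$
Y=\ell^j\bigl((\gamma+L_\ell)\setminus\ell L_\ell^\vee\bigr),\qquad j\in\ZZ.
$$
On $Y$ such a function depends only on $Q(x)$, by (b). The map $Q$ is a submersion on the compact open set $Y$, so this dependence is locally constant. The function is therefore a linear combination of functions $\psi(Q(x))\mathbf 1_Y(x)$, where $\psi$ is a character of $\QQ_\ell$. Finally,
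$$
\mathbf 1_Y=\mathbf 1_{\ell^j(\gamma+L_\ell)}-\sum_{\ell\gamma'=\gamma}\mathbf 1_{\ell^{j+1}(\gamma'+L_\ell)}.
$$
Up to scalars, dilations and multiplications by $\psi(Q(x))$ belong to the Weil representation. This proves the lemma.
\end{proof}

This completes the proof of Theorem \ref{th:inj}. We now turn to the image.

\begin{lemma}\label{lem:span}
A cusp form $\phi\in J^{\cusp}_{k,N}$ which is orthogonal to $\theta(\cA)$ is zero.
\end{lemma}

\begin{proof}
Let $c(m,\rho)$ be the Fourier coefficients of $\phi$. Fix $(m,\rho)$ with $D=4Nm-\rho^2>0$. The even binary lattice $S=\ZZ a+\ZZ b$ with $Q(b)=m$ and $(a,b)=\rho$ embeds primitively in $E_8$. So we may assume that it is a primitive sublattice of some $\Lambda\in X$. Let $W'\subset W$ be the orthogonal complement of $S$. Let $P\in\cH$ be the zonal harmonic polynomial which is invariant under $\Orth(W')$ and satisfies $P(b)=1$.

We average $\theta_{\Lambda',a,P}$, with the usual weights, over the lattices $\Lambda'$ in the orbit of $\Lambda$ under $\Orth(W')(\Ad_f)$. Since $\dim W'\ge6$, the Siegel--Weil formula \cite{Wei65} applies. It shows that the average is a positive multiple of
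$$
\sum_{g\in\Gamma_\infty\backslash\SL_2(\ZZ)}\Bigl(\sum_{y\in S}P(y)q^{Q(y)}\zeta^{(y,a)}\Bigr)\Big|_{k,N}\,g .
$$
Write $y=\lambda b+\mu a$, so that $P(y)=\lambda^\nu$. For fixed $\lambda$, the sum over $\mu$ and $g$ is the Jacobi--Poincar\'e series of $q^{\lambda^2m}\zeta^{\lambda\rho}$. For $\lambda=0$ it is an Eisenstein series, which is orthogonal to $\phi$. For $\lambda\ne0$, its Petersson product with $\phi$ is a fixed nonzero multiple of $(\lambda^2D)^{3/2-k}c(\lambda^2m,\lambda\rho)$ (see \cite[\S II.2]{GKZ87}). The terms $\lambda$ and $-\lambda$ agree, and so
$$
\sum_{\lambda\ge1}\lambda^{\nu+3-2k}\,c(\lambda^2m,\lambda\rho)=0 .
$$
By Hecke's bound $c(m,\rho)=O(D^{k/2-1/4})$, the terms of this series are $O(\lambda^{(5-n)/2})$. The same bound shows that the unfolding converges absolutely. The identity holds for all $(m,\rho)$, so M\"obius inversion gives $c(m,\rho)=0$.
\end{proof}

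\begin{proof}[Proof of Theorem \ref{th:lattice}]
The map is injective by Theorem \ref{th:inj}. If $\nu>0$, its image consists of cusp forms, and it equals $J^{\cusp}_{k,N}$ by Lemma \ref{lem:span}.

Let $\nu=0$. The terms of discriminant zero in $\theta_{\Lambda,a,1}$ come from $\ZZ a$, so they do not depend on $\Lambda$. By the Siegel--Weil formula, the weighted average of the $\theta_{\Lambda,a,1}$ is $E_{k,N}$. Thus the image is the direct sum of $\CC E_{k,N}$ and a space of cusp forms. The latter is $J^{\cusp}_{k,N}$ by Lemma \ref{lem:span}.
\end{proof}

\section{Proof of Theorem \ref{th:blocks}}

In this section $n=8$, $p=2$ and $N$ is odd. We regard $X$ as a graph whose edges are the pairs of $2$-neighbors. The quadric of Section 3 has $63$ points, and each point lies on $15$ lines. The six overlattices of a lattice $M\ni a$ of type $2$ form a complete bipartite graph $K_{3,3}$, whose two sides are the rulings. We call these subgraphs \emph{cells}. Every edge lies in $15$ cells.

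Let $C$ be the space generated by the isometry classes $[\Lambda,\Lambda',a,P]$, where $(\Lambda,\Lambda')$ is an oriented edge. The symbols are linear in $P$ and change sign when the edge is reversed. Define
$$
\partial:C\to\cA,\qquad[\Lambda,\Lambda',a,P]\mapsto[\Lambda,a,P]-[\Lambda',a,P].
$$
Consider the sums $\sum_{i=0}^2[\Lambda_i,\Lambda_i',a,P]$, where the edges $(\Lambda_i,\Lambda'_i)$ form a perfect matching of a cell and the $\Lambda_i$ form one ruling. Let $R\subset C$ be their span. Then $\partial R$ is the span of the ruling relations.

\begin{lemma}\label{lem:edges}
There is an isomorphism $\cT_{k,N}\cong C/R$ under which $\theta\circ\partial$ sends $\latt{a,P}$ to $\Theta_{a,P}$.
\end{lemma}

\begin{proof}
Let $E=D_8\cup\bigl(D_8+(\frac12,\dots,\frac12)\bigr)$, and let $E'$ be the other even unimodular overlattice of $D_8$. The Weyl group of $E_8$ maps onto $\Orth_8^+(\FF_2)$, so it is transitive on the isotropic points and on the isotropic lines of the projective space of $E/2E$. Hence every ordered pair of $2$-neighbors is isometric to $(E,E')$, and every lattice of type $2$ and rank $8$ is isometric to $D_4\oplus D_4$.

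The stabilizer of $\{E,E'\}$ is the group of signed permutations, and $g$ exchanges $E$ and $E'$ exactly when $\varepsilon(g)=-1$. A vector $a\in\ZZ^8$ with $Q(a)=N$ lies in $D_8=E\cap E'$. As $N$ is odd, it is primitive in $\ZZ^8$ if and only if it is primitive in $E$. So $\latt{a,P}\mapsto[E,E',a,P]$ identifies $C$ with the space defined by \eqref{eq:T1} alone. The series for $\vartheta$ gives
$$
\Theta_{a,P}=\theta_{E,a,P}-\theta_{E',a,P}.
$$

It remains to compare \eqref{eq:T2} with $R$. The parity condition in \eqref{eq:T2} says that $a\in M=D_4\oplus D_4$. Let $v$, $s$, $c$ be the nonzero classes of $D_4^\vee/D_4$, with $(1,0,0,0)\in v$ and $(\frac12,\frac12,\frac12,\frac12)\in s$. The overlattices of $M$ are
$$
\Lambda_\pi=M\cup\bigcup_{i\in\{v,s,c\}}(i,\pi(i)),
$$
where $\pi$ is a permutation of $\{v,s,c\}$. The rulings are given by the parity of $\pi$. We have $E=\Lambda_1$ and $E'=\Lambda_{(sc)}$.

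The matrices $A$ and $B$ preserve $D_4$ and induce the permutations $(vs)$ and $(vs)(sc)$. Therefore the symbols $\latt{a,P}$, $\latt{Ba,BP}$ and $-\latt{Aa,AP}$ correspond to the edges
$$
(\Lambda_1,\Lambda_{(sc)}),\qquad(\Lambda_{(vs)(sc)},\Lambda_{(vc)}),\qquad(\Lambda_{(sc)(vs)},\Lambda_{(vs)}),
$$
each taken with $a$ and $P$. These edges form a perfect matching, oriented from the even to the odd permutations. The group $\Orth(M)$ induces all $72$ automorphisms of the cell, so it is transitive on the six perfect matchings. Thus the relations \eqref{eq:T2} span $R$.
\end{proof}

\begin{lemma}\label{lem:Garland}
The kernel of $\partial$ is contained in $R$.
\end{lemma}

\begin{proof}
Let $Z\subset C$ be spanned by the cycles inside cells, with coefficients in $\cH$. The cycles of $K_{3,3}$ are generated by its $4$-cycles, and each of these is the difference of two perfect matchings. So $Z\subset R$, and it suffices to prove that $\ker\partial=Z$.

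As in Section 2, we identify $C$ with the space of $G(\QQ)$-equivariant antisymmetric functions $\alpha$ from the oriented edges to $\cH$. We sum over $G(\QQ)$-orbits, weighting each orbit by the inverse order of its stabilizer. Let $\|\alpha\|^2$ be this weighted sum of $|\alpha(e)|^2$ over the unoriented edges $e$.

Suppose that $\alpha\in\ker\partial$ is orthogonal to $Z$. Then the values of $\alpha$ on the edges leaving any vertex have sum zero, and the restriction of $\alpha$ to each cell is a coboundary. For a vertex $\Lambda$ of a cell $\kappa$, let $\beta(\Lambda,\kappa)$ be the sum of $\alpha$ over the three edges of $\kappa$ leaving $\Lambda$. The nonzero eigenvalues of the Laplacian of $K_{3,3}$ are $3$ and $6$. Hence
\begin{equation}\label{eq:cell}
\sum_{\Lambda\in\kappa}|\beta(\Lambda,\kappa)|^2\ge3\sum_{e\subset\kappa}|\alpha(e)|^2 .
\end{equation}

Now fix $\Lambda$. The edges at $\Lambda$ are the $63$ points of the quadric, and the cells at $\Lambda$ are its lines. Reduction modulo $a$ identifies the points with the nonzero vectors of a symplectic space $\FF_2^6$. Two distinct points are collinear exactly when they are orthogonal. On functions of sum zero, the matrix $\bigl((-1)^{(x,y)}\bigr)$ has square $64$. So the adjacency matrix of the collinearity graph has the eigenvalues $\pm4-1$ on these functions. Since each point lies on $15$ lines, we get
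\begin{equation}\label{eq:vertex}
\sum_{\kappa\ni\Lambda}|\beta(\Lambda,\kappa)|^2\le(15+3)\sum_{e\ni\Lambda}|\alpha(e)|^2 .
\end{equation}

We sum \eqref{eq:cell} over the orbits of cells and \eqref{eq:vertex} over the orbits of vertices. The two left-hand sides give the same weighted sum over the pairs $(\Lambda,\kappa)$. Every edge lies in $15$ cells and has $2$ vertices, so $45\|\alpha\|^2\le36\|\alpha\|^2$. Therefore $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blocks}]
By Lemma \ref{lem:Garland}, $\partial$ induces an injection of $C/R$ into $\cA/\partial R=\cS^{8,2}_{k,N}$. Lemma \ref{lem:edges} and Theorem \ref{th:lattice} then show that $\latt{a,P}\mapsto\Theta_{a,P}$ is well defined and injective on $\cT_{k,N}$.

Let $f\in\cA$ be orthogonal to $\partial C$. Then $f$ takes equal values on neighbors. By the Cartan decomposition, $G(\QQ_2)$ is generated by $K_2$ and an element that moves $\Lambda^0$ to a neighbor. So every $\varphi_{f,v}$ is right invariant under $G(\QQ_2)$, and it is constant by Lemma \ref{lem:SA}.

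If $k>4$, this forces $f=0$, and so $\partial C=\cA$. If $k=4$, then $f$ is constant, and $\partial C$ consists of the combinations of symbols $[\Lambda,a,1]$ whose coefficients have sum zero. This sum is the constant term of the theta series. In both cases Theorem \ref{th:lattice} gives $\theta(\partial C)=J^{\cusp}_{k,N}$.
\end{proof}

We now return to Borcherds products. For $a\in\ZZ^8$ with $Q(a)=N$, put $F_a=\Grit(\vartheta_{a_1}\cdots\vartheta_{a_8})$. This is a paramodular form of weight $4$ and level $N$. It vanishes if some $a_i$ is zero. Otherwise it is a Borcherds product, up to sign, by \cite[Theorem 8.2]{GPY15}. The additive lift is linear and injective, so Theorem \ref{th:blocks} has the following consequence.

\begin{corollary}
Let $N$ be odd, and let $a$ run through the primitive vectors of $\ZZ^8$ with $Q(a)=N$. The forms $F_a$ span $\Grit(J^{\cusp}_{4,N})$. Every linear relation among them is a linear combination of the relations $F_{ga}=\varepsilon(g)F_a$ and
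$$
F_a+F_{Ba}=F_{Aa}\qquad(a_1+a_2+a_3+a_4\text{ even}).
$$
\end{corollary}

For example, take $N=19$. Up to signs and order there are four vectors without zero entries. They give the blocks
$$
\vartheta^6\vartheta_4^2,\qquad\vartheta^5\vartheta_2^2\vartheta_5,\qquad\vartheta^3\vartheta_2^2\vartheta_3^3,\qquad\vartheta^2\vartheta_2^5\vartheta_4 .
$$
The relation \eqref{eq:T2} for $a=(1,1,1,5,1,1,2,2)$ says that the last block is the sum of the two middle ones. This agrees with the value $\dim J^{\cusp}_{4,19}=3$ given by the dimension formula for Jacobi forms.

We close with two remarks and a question.

\begin{remark}
By \cite{SZ88}, $J^{\cusp}_{k,N}$ is isomorphic to a space of elliptic cusp forms of weight $2k-2$ on $\Gamma_0(N)$. For odd $N$, Theorem \ref{th:blocks} thus describes this space by the representations of $2N$ as a sum of eight squares and by one rule of exchange among them.
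\end{remark}

\begin{remark}
For even $N$, Theorem \ref{th:lattice} with $n=8$ and an odd prime $p\nmid N$ still gives a finite presentation in every weight $k\ge4$. Its relations have $2p+2$ terms. Our argument does not apply to $p=2$ in this case, because $K_2$ is no longer hyperspecial.
\end{remark}

\begin{question}
Does Riemann's relation also generate all linear relations among the primitive products of nine or ten functions $\vartheta_a$ of a given index? A positive answer would extend the corollary to the weights $3$ and $2$.
\end{question}

\end{document}
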